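\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{tab}[theorem]{\bf Table}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\GO}{\operatorname{GO}}

\begin{document}

\title{Regular orbits of finite primitive groups with self-centralizing Fitting subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a finite, faithful, irreducible and quasi-primitive module for a finite group $G$ whose Fitting subgroup is self-centralizing, and exclude the one-dimensional semilinear case. We prove that $G$ has a regular orbit on $V$ if $|V|>3^{32}$, and that this bound is sharp. We also determine the degrees and fields for which a regular orbit can fail to exist, apart from two cases. This extends the classification of Holt and Yang beyond solvable groups.
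\end{abstract}

\maketitle

\section{Introduction}

A finite group $G$ has a \emph{regular orbit} on a module $V$ if $\bC_G(v)=1$ for some $v\in V$. For coprime actions, the problem of deciding when this happens was raised by P\'alfy and Pyber \cite{PP}. A basic case is that of a faithful irreducible $\FF_pG$-module which is \emph{quasi-primitive}, that is, homogeneous for every normal subgroup.

For solvable $G$ the answer depends on three parameters $e,q,b$, recalled in Section 2, with $|V|=q^{eb}$. Groups with $e=1$ are one-dimensional semilinear groups, and for them there is a criterion due to Turull (see \cite[Proposition 2.2]{KY}). For $e>1$, Yang \cite{Y1,Y2} found a regular orbit unless $e\in\{2,3,4,8,9,16\}$. Yang, Vasil'ev and Vdovin \cite{YVV} found one whenever $|V|>5^{18}$, and Holt and Yang \cite{HY} then determined the exceptions by computer.

Here we replace solvability by the weaker condition $\bC_G(\bF(G))\le\bF(G)$. This admits the full normalizers of extraspecial groups and their tensor products, with field automorphisms, and no coprimeness is assumed. Coprime groups of extraspecial type were studied in connection with the $k(GV)$ problem, see Gluck and Magaard \cite{GM}. For the complementary case of quasisimple groups see, for example, Lee \cite{Lee}.

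\begin{theorem}\label{main}
Let $G$ be a finite group with $\bC_G(\bF(G))\le\bF(G)$, and let $V$ be a faithful, irreducible, quasi-primitive $\FF_pG$-module with $e>1$.
\begin{enumerate}
\item If $G$ has no regular orbit on $V$, then $(e,q)$ appears in Table~\ref{result}. Moreover, either $b=1$, or $b=2$ and $(e,q)$ is one of $(4,3)$, $(4,5)$, $(4,9)$, $(8,3)$, $(8,5)$, $(16,3)$.
\item Every pair in Table~\ref{result}, except possibly $(16,7)$ and $(16,9)$, arises from such a group with $b=1$ and no regular orbit.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor}
Under these hypotheses $G$ has a regular orbit if $|V|>3^{32}$, and also if $e\notin\{2,3,4,8,9,16,32\}$. The bound cannot be lowered, and no value can be removed from the set.
\end{cor}

We do not settle the two pairs just mentioned or the listed cases with $b=2$, and we do not enumerate the individual exceptional groups. The only machine computation we rely on is that of \cite{HY}.

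\section{Notation and Preliminary Results}

Let $G$ and $V$ be as in Theorem~\ref{main}, and let $U$ be a maximal abelian normal subgroup of $G$. Its $\FF_p$-span is a field $\FF_q$, where $q=p^a$. The group $G$ is semilinear over $\FF_q$, and its linear elements form $A=\bC_G(U)$. Put $F=\bF(A)$. Our hypothesis says that $G$ has no components, so it passes to $A$. Every characteristic abelian subgroup of $F$ lies in $U$, by maximality. Hence $\bC_A(F)=U$, and by P.~Hall's theorem \cite[\S1]{MW} the group $F$ is a central product of $U$ and extraspecial groups, those of odd order having prime exponent.

Define $e$ by $e^2=|F:U|$. Each prime divisor of $e$ divides $q-1$. We have $V=W\otimes X$, where $W$ is an absolutely irreducible $\FF_qF$-module of dimension $e$, and we put $b=\dim X$. For solvable groups these are the parameters of \cite{YVV,HY}.

\begin{theorem}[\cite{HY}, with \cite{Y1,Y2,YVV}]\label{HY}
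The pairs $(e,q)$ with $e>1$ that arise from solvable groups without a regular orbit are those in the second column of Table~\ref{result}. All arise with $b=1$, and $b>1$ occurs only for $(e,q,b)=(4,3,2)$.
\end{theorem}

Let $Z=\FF_q^\times$, let bars denote images modulo $Z$, and let $N$ be the normalizer of $ZF$ in $\GL(W)$. Each element of $A$ has the form $g_1\otimes g_2$ with $g_1\in N$, and this embeds $\bar A$ in $\bar N$. If $e=r^m$ with $r$ prime, then $\bar F$ is a symplectic space over $\FF_r$ and $\bar N=r^{2m}.S$ (see \cite[\S4.6]{KL}). Here $S=\Sp(2m,r)$, except that $S=\GO^\pm(2m,2)$ when $r=2$ and $q\equiv3\pmod4$. We denote these orthogonal cases by $e^\pm$. Note that $|\bar N|<r^{2m^2+3m}$. In general $W$ is a tensor product, and $\bar N$ is the direct product of such groups $\bar N_n$, where $n$ runs over the maximal prime power divisors of $e$.

Suppose that $g$ is linear and $\bar g$ has prime order $s$. Scale $g$ over the algebraic closure so that $g^s=1$. Its \emph{type} $d_1\ge\dots\ge d_s$ is the list of eigenvalue multiplicities if $s\ne p$, and the dual of the Jordan partition if $s=p$. The next lemma uses standard arguments of Hall and Higman \cite{HH} and Isaacs \cite{I}; compare \cite[\S2]{YVV}.

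\begin{lemma}\label{type}
Let $e=r^m$, let $\bar g\in\bar N$ have prime order $s$ and image $h\in S$, and put $k=\dim[\bar F,h]$. Call $g$ \emph{good} if it centralizes the preimage of $\bC_{\bar F}(h)$ in $F$.
\begin{enumerate}
\item If $s\ne r$, then $k=2j$ and the type is $r^{m-j}$ times the partition of $r^j$ into $s$ parts that differ by at most $1$.
\item If $s=r$, then $\sum_{i<l}(d_i-d_l)^2$ is $(r-1)r^{2m-k}$ if $g$ is good, and $0$ otherwise. At most $r^k$ elements of $\bar g\bar F$ are good.
\item If $s=r=2$ and $g$ is good, then $k=2j$ and the type is $\frac e2(1\pm2^{-j})$. The form $\langle x,(h-1)y\rangle$ is alternating, and $[\bar F,h]$ is totally singular if $S$ is orthogonal.
\end{enumerate}
\end{lemma}

\begin{proof}
Representatives of $\bar F$ form a basis of $\operatorname{End}(W)$, which $g$ permutes up to scalars. Let $c=r^{2m-k}$, and let $c_0$ be the number of basis elements that commute with $g$. Then $c_0=c$ if $g$ is good. Otherwise $s=r$ and $c_0=c/r$. The centralizer of $g$ has dimension $\sum d_i^2=(e^2-c)/s+c_0$, so
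\[\sum_{i<l}(d_i-d_l)^2=sc_0-c.\]
Two good elements of $\bar g\bar F$ differ by an element of $\bC_{\bar F}(h)^\perp$. This proves (2).

If $s\ne r$, then $\bar F=\bC_{\bar F}(h)\perp[\bar F,h]$, and $g=1\otimes g'$ in the corresponding tensor decomposition. For $g'$ the displayed sum is $s-1$, which gives (1).

In (3), write $x^g=xy$ for $x\in F$. Then $g$ centralizes $y$, so $x^{g^2}=x$ gives $y^2=1$. Now $(xy)^2=x^2$ gives $[x,y]=1$.
\end{proof}

If $\bar g$ has order $s$, whether linear or not, and acts on $\bar F$ as $h$, then
\begin{equation}\label{lifts}
|\{z\in\bar g\bar F: z^s=1\}|=|\ker(1+h+\dots+h^{s-1})|.
\end{equation}
This number is $r^k$ if $s\ne r$, and $2^{2m-k}$ if $s=r=2$.

Let $\iota_s\le|\bar N|$ be the number of subgroups of order $s$ in $\bar G$ that are not in $\bar A$. Define
\[\Sigma(x)=\Sigma_e(x)=\sum_{\langle\bar g\rangle}\ \sum_{d_i>0}x^{d_i-e},\qquad
\Theta(x)=\sum_{s\mid a}\iota_s\frac{(x^{e/s}-1)(x-1)}{(x^{1/s}-1)(x^e-1)},\]
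where $\langle\bar g\rangle$ runs over the subgroups of prime order of $\bar N$, and $s$ over primes. Both functions are decreasing. The fraction in $\Theta(q^b)$ is at most $\frac32x^{-(e-1)/2}$ for $s=2$, and at most $2x^{-(1-1/s)(e-1)}$ in general, where $x=q^b$. Hence
\begin{equation}\label{crude}
\Theta(q^b)\le2|\bar N|q^{-(e-1)/2}\qquad(e\ge7).
\end{equation}
A \emph{point} is a one-dimensional $\FF_q$-subspace. The following is a projective form of the counting argument of \cite{YVV}.

\begin{lemma}\label{count}
The proportion of points of $V$ with nontrivial stabilizer in $\bar G$ is at most $\Sigma(q^b)+\Theta(q^b)$. If this is less than $1$, then $G$ has a regular orbit.
\end{lemma}

\begin{proof}
Let $g=g_1\otimes g_2$ represent an element of prime order in $\bar A$. Triangularizing $g_2$ shows that the type of $g$ is majorized by $b$ times the type of $g_1$. The sequence $0,x,x^2,\dots$ is convex for $x\ge2$. So $g$ fixes a proportion at most $\sum_{d_i>0}q^{b(d_i-e)}$ of the points, where $(d_i)$ is the type of $g_1$. By Hilbert's Theorem 90, an element of order $s$ outside $\bar A$ fixes at most $(q^{eb/s}-1)/(q^{1/s}-1)$ points. Finally, $(q-1)/(q^{1/s}-1)\le(q^b-1)/(q^{b/s}-1)$.
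\end{proof}

\section{Computations}

In the cases $e=2,3,6$ and $4^+$ the group $G$ is solvable and Theorem~\ref{HY} applies. We treat the others in turn.

\subsection{Prime powers}\label{pp}

First let $r=2$. The number of totally isotropic $k$-subspaces of $\bar F$ is
\[I_k=\prod_{i=0}^{k-1}\frac{4^{m-i}-1}{2^{i+1}-1}.\]
An involution $h$ is determined by the isotropic subspace $L=[\bar F,h]$ and the nondegenerate symmetric form $\langle x,(h-1)y\rangle$ on $\bar F/L^\perp$. Lemma~\ref{type} and \eqref{lifts} give the following counts in $\bar N$.
\begin{itemize}
\item There are at most $J=\sum_{k=0}^m2^{2m-k}s_kI_k$ elements of order at most $2$. Here $s_k$ counts the nondegenerate symmetric forms, and $s_0,\dots,s_6$ are $1,1,4,28,448,13888,888832$.
\item At most $4^ja_jI_{2j}$ involutions have type $\frac e2(1\pm2^{-j})$, where $a_j=|\GL(2j,2)|/|\Sp(2j,2)|$. All others have type $(e/2,e/2)$. In the orthogonal cases only totally singular subspaces count. Thus $I_2,I_4,\dots$ may be replaced by $0$ for $4^-$, by $105$ for $8^+$, by $45$ for $8^-$, by $1575$, $270$ for $16^\pm$, and by $365211$, $16434495$, $151470$ for $64^\pm$.
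\item For $s=3,5,7$, the number of subgroups of order $s$ with $k=2j$ is at most
\[\frac{4^j|\Sp(2m,2)|}{(s-1)\,|\Sp(2m-2j,2)|\,|C|},\]
where $C=\GU(j,2)$, $\GU(j/2,4)$, $\GL(j/3,8)$ respectively.
\item For $s\ge11$ we have $d_1\le e/10$. These primes contribute at most $1.1|\bar N|x^{\lfloor e/10\rfloor-e}$ to $\Sigma(x)$, and nothing if $e\le8$.
\end{itemize}
For $4^-$, $8^+$ and $8^-$ we use instead the exact numbers of subgroups of order $s$ in $S$, sorted by $k$:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
$S$&$s=2$; $k=1,2,3$&$s=3$; $k=2,4,6$&$s=5$&$s=7$\\\hline
$S_5$&$10,\ 15,\ 0$&$10,\ 0,\ 0$&6&0\\
$S_8$&$28,\ 315,\ 420$&$56,\ 560,\ 0$&336&960\\
$W(E_6)$&$36,\ 315,\ 540$&$120,\ 240,\ 40$&1296&0\\\hline
\end{tabular}
\end{center}
Semilinear elements also act on $\bar F$ as elements of $S$. So by \eqref{lifts} the same counts bound $\iota_s$; in particular $\iota_2\le J$.

Next let $r$ be odd. There are $r^{2j}|\Sp(2m,r)|/(|\Sp(2j,r)||\Sp(2m-2j,r)|)$ involutions in $\bar N$ with $k=2j$. The remaining data for small $e$ are as follows.
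\begin{itemize}
\item For $e=5$, the group $\bar N$ has $250$ subgroups of order $3$, and at most $156$ of order $5$, of which at most $30$ are good. For $e=7$ the corresponding numbers are $1372$, $400$ and $56$.
\item The group $\Sp(4,3)$ has $80$ and $720$ elements of order $3$ with $k=1,2$, and $1296$ subgroups of order $5$.
\item The group $S=\Sp(6,3)$ has $728$, $65520$, $524160$, $4717440$ elements of order $3$ with $k=1,2,3,4$. Those with $k=4$ have at most $81$ lifts of order $3$. There are $|S|/960$, $|S|/168$, $|S|/156$ subgroups of orders $5,7,13$.
\end{itemize}
For $s=r=3$, Lemma~\ref{type}(2) is a norm equation in the Eisenstein integers. It shows that the type of a good element differs from $(e/3,e/3,e/3)$ by $\pm3^{m-1-k/2}(2,-1,-1)$ if $k$ is even, and by $3^{m-(k+1)/2}(1,0,-1)$ if $k$ is odd, up to order.

A subgroup counted by $\iota_s$ has one generator inducing $t\mapsto t^{q^{1/s}}$ on $\FF_q$. This generator acts on $\bar F$ as a similitude with multiplier $q^{1/s}$. For $s=2$ the multiplier $-1$ gives at most $r^m|\Sp(2m,r)|/|\GL(m,r)|$ possibilities, and the multiplier $1$ is covered by the involution count above. Thus $\iota_2\le150$, $392$, $9720$, $22044960$ for $e=5,7,9,27$. For $(e,q)=(7,8)$ the eigenvalues on $\bar F$ are $\{1,2\}$ or $\{4,4\}$, so $\iota_3\le56\cdot7+49=441$.

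Adding up gives Table~\ref{bounds}. Lower order terms have been absorbed in the last coefficient, assuming $x\ge x_0$ (for $e=16$, assuming only $x\ge11$). The last column bounds $\Theta(q^b)$ whenever $q^b\ge x_1$; it is obtained by inserting the least possible value of $q^{b/s}$ for each $s$. All decimals are upper bounds.

\begin{tab}{Estimates for small prime powers}\label{bounds}
\begin{center}
\begin{tabular}{|c|l|c|c|c|c|c|}\hline
$e$&bound for $\Sigma(x)$&$x_0$&$\Sigma(x_0)$&$x_1$&$\Sigma(x_1)$&$\Theta$\\\hline
$4$&$60x^{-1}+1110x^{-2}+3004x^{-3}$&81&.92&121&.58&.38\\
$4^-$&$390x^{-2}+384x^{-3}$&23&.77&27&.56&.17\\
$8$&$1260x^{-2}+221000x^{-4}$&41&.83&49&.57&.10\\
$8^+$&$420x^{-2}+29000x^{-4}$&23&.90&27&.64&.01\\
$8^-$&$180x^{-2}+27000x^{-4}$&19&.71&27&.30&.01\\
$16$&$21420x^{-4}+1028160x^{-6}+9.6\cdot10^7x^{-8}$&17&.32&25&.06&.01\\
$16^\pm$&$6300x^{-4}+120960x^{-6}+9.6\cdot10^7x^{-8}$&11&.95&27&.02&.01\\
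$32,32^\pm$&$347820x^{-8}+3.6\cdot10^8x^{-12}+1.4\cdot10^{11}x^{-16}$&7&.10&9&.01&.01\\
$64$&$5.6\cdot10^6x^{-16}+1.1\cdot10^{11}x^{-24}+1.5\cdot10^{15}x^{-32}$&5&.01&9&.01&.01\\
$64^\pm$&$1.5\cdot10^6x^{-16}+10^{10}x^{-24}+1.5\cdot10^{15}x^{-32}$&3&.89&27&.01&.01\\\hline
$5$&$25x^{-2}+585x^{-3}+910x^{-4}$&11&.71&16&.255&.735\\
$7$&$49x^{-3}+1477x^{-4}+2912x^{-5}+2800x^{-6}$&8&.56&8&.56&.20\\
$9$&$930x^{-3}+4200x^{-4}$&13&.58&16&.30&.19\\
$27$&$67431x^{-9}+891891x^{-12}+7.5\cdot10^7x^{-15}$&4&.39&4&.39&.50\\\hline
\end{tabular}
\end{center}
\end{tab}

By Lemma~\ref{count}, there is a regular orbit if $q$ is prime and $q^b\ge x_0$, or if $q^b\ge x_1$. Cruder estimates give a regular orbit for all remaining prime powers.

\emph{Case $r=2$, $m\ge7$.} At most $e^{4j}$ involutions have type $\frac e2(1\pm2^{-j})$, and $J\le2^{m^2+2m+3}$. At most $e^8$ subgroups of order $3$ have $k\le4$. All other subgroups of odd prime order have $d_1\le3e/8$. So
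\[\Sigma(3)\le2e^43^{-e/4}+5e^83^{-3e/8}+2^{m^2+2m+4}3^{-7e/16}+2^{2m^2+3m+1}3^{-5e/8}<0.01.\]
Also $\Theta(q^b)<0.01$, since $\iota_2\le J$.

\emph{Case $r=3$, $m\ge4$.} At most $e^4$ subgroups have $d_1=2e/3$, and the others have $d_1\le5e/9$. So $\Sigma(4)\le2e^44^{-e/3}+2\cdot3^{2m^2+3m}4^{-4e/9}<0.42$. By \eqref{crude}, $\Theta(q^b)<0.01$.

\emph{Case $r\ge5$, $e\ge11$.} Here $d_1\le3e/5$, so $\Sigma(x)\le2r^{2m^2+3m}x^{-\lceil2e/5\rceil}$. At $x=q$ this expression also bounds $\Theta(q^b)$, by \eqref{crude}. It is less than $1/2$ for every prime power $q\equiv1\pmod r$, the worst case being $(e,q)=(25,11)$. It is also less than $1$ at $x=13$.

\subsection{Several primes}\label{comp}

Suppose that $e\ne6$ is not a prime power. Then $q\ge7$. We claim that $\Sigma_e(7)<0.97$.

For $e=12$ there are fewer than $37000$ subgroups of prime order. Those with $d_1>6$ have nonzero parts $(9,3)$, $(8,4)$ or $(7,5)$, and there are at most $60$, $21$ and $540$ of them respectively. Each of the others contributes at most $2x^{-6}$. This gives $\Sigma_{12}(7)<0.85$.

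In general write $e=fn$, where $n$ is the largest prime power dividing $e$. Let $\nu(f)$ be the maximum over primes $s$ of the number of solutions of $g^s=1$ in the factor of $\bar N$ belonging to $f$. The majorization used in Lemma~\ref{count} gives
\begin{equation}\label{rec}
\Sigma_e(x)\le\Sigma_f(x^n)+\nu(f)\Sigma_n(x^f).
\end{equation}
We may assume $e\neq12$, so $n\ge5$. We have $\Sigma_2(x)\le26/x$ and $\Sigma_3(x)\le21/x+105/x^2$. These bounds, \S\ref{pp}, induction, and \eqref{rec} for $6$ show that $\Sigma_f(100)\le1$. Hence $\Sigma_f(7^n)\le100/7^5<0.006$.

For $x\ge41$, \S\ref{pp} gives $\Sigma_n(x)\le1400x^{-2}$. If $n$ is odd then $\Sigma_n(13)<1$, so even $\Sigma_n(x)\le169x^{-2}$. Also $\nu(2)\le10$, $\nu(3)\le81$ and $\nu(4)\le2305$, and $\nu(f)\le11^f$ always, because $|\bar N_l|\le11^l$ for every prime power $l$. So the last term of \eqref{rec} at $x=7$ is at most $0.71$, $0.964$, $0.56$, $0.80$ for $f=2$, $f=3$, $f=4$, $f\ge5$. This proves the claim and settles prime $q$.

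If $q$ is not prime, then $q\ge16$, so $\Sigma_e(q)<0.43$. Moreover $q\ge25$ if $e$ is even. From $|\bar N_l|\le11^l$, and $|\bar N_l|\le6^l$ for odd $l$, together with $|\bar N_2|\le24$, we get $|\bar N|\le3.5^e$ for even $e$ and $|\bar N|\le2.7^e$ for odd $e$. Then \eqref{crude} gives $\Theta(q^b)<0.3$, and $G$ has a regular orbit.

\subsection{Sharper counts}\label{sharp}

From now on $b=1$, so $G$ lies in the semilinear normalizer $\Gamma$ of $ZF$. As $Z\le\Gamma$, a vector is regular for $\Gamma$ exactly when its point is regular for $\bar\Gamma$.

\emph{The case $(16,13)$.} An involution of type $(10,6)$ centralizes a maximal abelian subgroup of $F$. In a suitable basis indexed by $\FF_2^4$ it is therefore $\operatorname{diag}((-1)^{Q(x)})$, where $Q$ is a nondegenerate quadratic polynomial with ten zeros. Suppose that a vector in the larger eigenspace vanishes at one of these ten coordinates. Take that coordinate as the origin. Then the vector vanishes on an anisotropic plane, so it is fixed by the sign change on that plane, which has type $(12,4)$. Such points have already been counted. We may thus replace $1028160\cdot13^{-6}$ by $1028160\cdot12^{10}/(13^{16}-1)$. The total is less than $0.75+0.096+0.118<1$.

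\emph{The case $(4^-,19)$.} The element $\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)\otimes1$ normalizes $D_8\circ Q_8$. Its square is the nonsquare scalar $2$, so it fixes no point, and it has at least ten conjugates in $\bar N$. An element of order $5$ fixes at most one point, since $5\nmid18$. The bound becomes $350\cdot19^{-2}+96\cdot19^{-3}<1$.

\emph{The case $e=4$, $q\equiv1\pmod4$, $p\ge7$.} Here $N=ZG_{31}$, where $G_{31}$ is the reflection group with degrees $8,12,20,24$. As $p\nmid|G_{31}|$, simultaneous eigenspaces have the same dimensions as in characteristic $0$. Its $60$ reflecting hyperplanes, or \emph{mirrors}, have exponents $1,13,17,29$ \cite{OT}. So exactly
\[(q-13)(q-17)(q-29)\]
points lie on no mirror. The regular numbers of $G_{31}$ are the divisors of $20$ and $24$. By Springer's theory \cite{Spr}, such a point has a nontrivial stabilizer in $\bar N$ only if it lies in a regular eigenspace for an eigenvalue in $\FF_q$ of order $8$, $12$ or $20$. There are $240$, $160$, $2304$ of these eigenspaces, of dimensions $2,2,1$.

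For $q=53,61,73$ the displayed number exceeds $400(q+1)+2304$, so there is a regular orbit. For $q=29,37,41$ it is less than $|\bar N|=11520$, so $N$ has none. For $q=49$ it equals $|\bar\Gamma|=23040$, but it includes regular eigenvectors for eigenvalues of order $24$. So $\Gamma$ has no regular orbit.

\subsection{Explicit vectors}\label{explicit}

Let $e=2^m$, and exclude the minus type. We use the classical quadratic forms attached to theta characteristics. Index the coordinates by $\FF_2^m$, written as the integers $0,\dots,e-1$ in binary. For $c=(\alpha,\beta)\in\FF_2^{2m}$ put
\[\theta_c(v)=v^{\mathsf T}P_cv=\sum_x(-1)^{\beta\cdot x}v_xv_{x+\alpha},\]
where $P_c$ is the evident signed permutation matrix. We may assume that $ZF=\bigcup_cZP_c$. The symplectic form is $\langle c,c'\rangle=\alpha\cdot\beta'+\alpha'\cdot\beta$. We consider only \emph{even} $c$, those with $\alpha\cdot\beta=0$; equivalently, $P_c$ is symmetric. Two parallel hyperplanes contain $4^{m-1}$ and $4^{m-1}+2^{m-1}$ even elements, in some order.

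If $g\in N$, then $g$ and $g^{-\mathsf T}$ act in the same way on $\bar F$, so $g^{\mathsf T}g\in ZF$. Hence $g^{\mathsf T}P_cg=\mu\zeta_cP_{\pi(c)}$, where $\mu\in Z$, $\zeta_c^4=1$, and $\pi$ is an affine map whose linear part is the action of $g$ on $\bar F$. This map preserves the even elements. Therefore, if $g\in\Gamma$ fixes $v$ and has field automorphism $\sigma$, there are such a map $\pi$ and a constant $\lambda$ with
\[\theta_c(v)^4=\lambda\,\bigl(\theta_{\pi(c)}(v)^4\bigr)^\sigma\quad\text{for all }c.\]
We shall show that $\sigma=1$ and $\pi=1$. Then $g\in ZP_y$ for some $y$. If $y\ne0$, then $\theta_c(v)$ vanishes on a hyperplane $\langle y,c\rangle=\text{const}$, and so for at least $4^{m-1}$ even $c$. This does not happen for our vectors, so $g=1$.

A \emph{fixed vector} means one fixed by the linear part of $\pi$. We use two rules.
\begin{itemize}
\item[(R1)] The sum of a $\pi$-invariant set is a fixed point of $\pi$ if the set has odd size, and a fixed vector otherwise. The difference of two fixed points is a fixed vector.
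\item[(R2)] If $y$ is a fixed vector, then $\pi$ preserves the function $\langle y,\cdot\rangle$. Indeed, its two level sets contain different numbers of even elements.
\end{itemize}
In particular $\pi=1$ if the fixed vectors span $\FF_2^{2m}$.

\emph{The case $(4,81)$.} Let $\xi$ be a primitive element with $\xi^4=1-\xi$, and take $v=(1,\xi,\xi^2,\xi^4)$. Writing $\alpha\beta$ for $(\alpha,\beta)$, the logarithms of $\theta_c(v)$ modulo $20$ for $c=00,01,02,03,10,12,20,21,30,33$ are
\[2,\ 8,\ 0,\ 4,\ 15,\ 7,\ 1,\ 14,\ 16,\ 7.\]
The induced symmetry of this list fixes the repeated value $7$. If $\sigma\ne1$, then some power of it is $j\mapsto9j+4$, which sends $1$ to the missing value $13$. So $\sigma=1$ and $\lambda=1$. Now $\pi$ fixes eight even elements, more than a hyperplane contains, and $\pi=1$.

\emph{The cases $(8^+,19)$, $(8,25)$, $(8,29)$, $(8,37)$.} We list $v$ and the fibres of $c\mapsto\theta_c(v)^4$, with the zero fibre in brackets.
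\begin{itemize}
\item $q=19$, $v=(0,1,2,4,3,8,16,14)$:

[50]; 12 30 40 55 73; 16 61; 25 34 43; 01 24 42; 03 04 57 60 66; 07 41 52 70; 00 14 20 33 67 75 76; 21 37; 02 05 06 10.
\item $q=25$, $v=(-2-t,3+t,4+t,1+t,1+t,t,t,t)$, where $t^2=2$:

[76]; 07 30 40 42 66; 05 10 33 34 41 52 67; 03 16 43 55 60 73; 06 21 25 61 70 75; 00 01 02 12 14 20 50; 04 24 37 57.
\item $q=29$, $v=(0,1,2,8,3,1,10,-13)$:

[00 05]; 12 50 60 73; 10 14 30 34 42 66; 03 16 20 40; 06 07 24 43; 02 04 37 57 61 76; 01 25 33 41 52 55 70 75; 21 67.
\item $q=37$, $v=(1,2,7,-10,4,13,-8,14)$:

37; 21 33 41 70; 42 57 75; 14 20 60 61 66; 00 04 06 07 24 34 76; 03 30 43; 05 12 50 55 73; 02 10 52 67; 01 16 25 40.
\end{itemize}
For prime $q$, some nonzero fibre is the only one of its size, so $\lambda=1$. For $q=25$, the unique fibres of sizes $5$ and $4$ have values $1$ and $3+2t$, so $\lambda=1$ and $\sigma=1$. Thus every fibre is $\pi$-invariant.

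For $q=19$, rule (R1) gives the fixed vectors $02,06,11,14,37,77$. For $q=37$ it gives $01,03,10,23,27,72$. For $q=29$ it gives $04,05,24,46,51$. Then (R2) with $y=04$ isolates $12$ and $40$ in their fibres, which gives $52$. For $q=25$, rule (R1) gives $03,10,25,40$. Then (R2) with $y=03$ and $y=10$ separates the last fibre. So $04,24,76$ are fixed points, which gives $20$ and $72$. In each case we have found a basis.

\emph{The case $(32,5)$.} Take $v=(u,w)$, where $u=(0,1,\dots,1)\in\FF_5^{16}$ and
\[w=(4,3,0,3,3,1,3,0,0,0,2,2,3,1,4,4).\]
The set $T$ of even $(\alpha,\beta)$ with $\theta_{(\alpha,\beta)}(v)=0$ has the following $110$ elements.
\begin{center}\small
\begin{tabular}{|r|l||r|l||r|l||r|l|}\hline
$\alpha$&$\beta$&$\alpha$&$\beta$&$\alpha$&$\beta$&$\alpha$&$\beta$\\\hline
0&4,14,22,23,28,29&8&0,6,17,20,21&16&none&24&1,3,4,29\\
1&0,20,28&9&9,27&17&0,6,10,14,31&25&4,13,17,19\\
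2&12,20,21&10&10,11,17,20&18&1,4,13,19&26&15,22,23\\
3&11,24&11&0,13,14&19&0,7,18&27&22\\
4&10,17,18,19,24,25,27&12&0,12,13,30&20&0,10,31&28&0,14\\
5&0,5,8,13,23,31&13&11,25,28&21&5,8&29&5,9,11,12\\
6&0,6,7,31&14&11&22&0,6,7,14,18&30&21,24,25\\
7&11,13,19&15&5,6,25,28,31&23&3,13,17,20&31&24,27\\\hline
\end{tabular}
\end{center}
We apply (R1) and (R2) alternately. The sum of $T$ is $y_1=(16,24)$. The $64$ elements with $\langle y_1,c\rangle=1$ have sum $y_2=(0,4)$. The $52$ elements with $\langle y_2,c\rangle=0$ have sum $(3,4)$, and the $32$ satisfying both conditions have sum $(16,25)$. So $(0,1)$ and $(3,0)$ are also fixed vectors.

The $29$ elements of $T$ orthogonal to $(0,1)$ and $(0,4)$ are split by $y_1$ and $(3,0)$ into sets of sizes $7,9,5,8$, with sums $(8,7)$, $(2,21)$, $(18,26)$, $(8,19)$. The fixed vectors found so far span a $7$-dimensional space, whose perpendicular space is
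\[K=\operatorname{span}\{(0,4),(8,16),(18,16)\}.\]
By (R2), $\pi$ preserves each coset of $K$. Each of $(0,14)$, $(2,12)$, $(4,27)$ is the only element of $T$ in its coset, so it is a fixed point. Their differences with the fixed point $(8,7)$ are independent modulo $K^\perp$. Hence $\pi=1$.

\subsection{Groups without a regular orbit}\label{none}

For $(e,q)=(8,7),(8,9),(8,13),(16,5),(32,3)$, the order of $\bar N$ exceeds the number of points, so $N$ has no regular orbit. Three further cases need an argument.

\begin{lemma}
If $(e,q)=(9,7)$, then $N$ has no regular orbit.
\end{lemma}

\begin{proof}
Here $7\nmid|N|$. Let $\chi$ be the Brauer character of $V$. The monomial action on $\operatorname{End}(V)$ shows that $|\chi(g)|^2$ is $|\bC_{\bar F}(g)|$ if $g$ is good, and $0$ otherwise. Consider the $810$ involutions $t\in N$ with $\dim\bC_V(t)=6$. Each of the $90$ nondegenerate planes of $\bar F$ equals $L_t=[\bar F,t]$ for nine of them.

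Let $t'\ne t$ and $g=tt'$, and write $\dim(\bC_V(t)\cap\bC_V(t'))=3+\delta$. By complete reducibility, the two $(-1)$-eigenspaces meet in dimension $\delta$. So $\dim\bC_V(g)=3+2\delta$, and $\delta\le1$ by Lemma~\ref{type}. Suppose that $\delta=1$. Then the real number $\chi(g)$ is at least $1$, with equality only if $g^2=1$. In particular $g$ is good, so $L_{t'}\ne L_t$.

If $L_t\cap L_{t'}=0$, then $\bC_{\bar F}(g)=1$ and $\chi(g)=1$. Thus $t$ and $t'$ commute, and $L_{t'}=L_t^\perp$. Otherwise $L_{t'}$ is one of the $32$ nondegenerate planes meeting $L_t$ in a line. Then $g$ centralizes the preimage of this line, which holds for three of the nine choices of $t'$. So for given $t$ at most $9+96=105$ choices of $t'$ have $\delta=1$.

By the Cauchy--Schwarz inequality, the spaces $\bC_V(t)$ cover a proportion at least $810/(343+809+6\cdot105)=5/11$ of $V$. But $|N|/|V|>0.62>6/11$.
\end{proof}

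\begin{lemma}
If $(e,q)=(8,17)$, then $N$ has no regular orbit.
\end{lemma}

\begin{proof}
We argue as in the large sieve. Suppose that $O$ is a regular orbit. For $\xi\in V^*$ let $\phi(\xi)$ be the mean of $\exp(2\pi i\,\xi(v)/17)$ over $v\in O$. This is real and invariant under scalars, and Parseval's identity gives
\begin{equation}\label{pars}
\sum_{\xi\ne0}\phi(\xi)^2=17^8/|N|-1<3.7.
\end{equation}
For a point $P=\langle\xi\rangle$ put $\Phi(P)=16\phi(\xi)$.

Call a $d$-dimensional common eigenspace on $V^*$ of an abelian subgroup of $F$ a \emph{$d$-block}. Each $2$-block is the $(-1)$-eigenspace of an involution of $N$, which fixes its annihilator in $V$. That annihilator misses $O$. Hence
\begin{equation}\label{van}
1+\sum_{P\subseteq X}\Phi(P)=0
\end{equation}
for every subspace $X\le V^*$ containing a $2$-block.

Let $Y$ be one of the $126$ $4$-blocks. Its stabilizer induces $ZG_{31}$ on it, with mirrors $x_i=0$, $x_i=\epsilon x_j$ and $x_0+\epsilon x_1+\epsilon'x_2\pm\epsilon\epsilon'x_3=0$, where $\epsilon^4=\epsilon'^4=1$. Every mirror contains a $2$-block, and $Y$ contains thirty $2$-blocks. Let $\mu(P)$ be the number of mirrors through $P$. The $5220$ points of $Y$ are of three kinds.
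\begin{itemize}
\item There are sixty $1$-blocks, such as $\langle(1,0,0,0)\rangle$. Each lies in three $2$-blocks of $Y$ and has $\mu=15$.
\item A set $B$ of $360$ further points lie in a $2$-block. Each lies in one $2$-block and three $4$-blocks, and has $\mu=6$.
\item The remaining points form a set $C$. They lie in no $4$-block other than $Y$.
\end{itemize}
Over all of $Y$ we have $\sum\mu=60\cdot307$ and $\sum\mu(\mu-1)=60\cdot59\cdot18$. It follows that $\sum_C(3-\mu)^2=6720$. Add the equations \eqref{van} with weight $4$ for the $2$-blocks of $Y$, weight $-1$ for the mirrors, and weight $3$ for $Y$. The result is $63+\sum_B\Phi+\sum_C(3-\mu)\Phi=0$. By Cauchy--Schwarz,
\[\tfrac13\sum_B\Phi^2+\sum_C\Phi^2\ge\frac{63^2}{1080+6720}.\]
Summing over $Y$ gives $\sum_{\xi\ne0}\phi(\xi)^2\ge\frac{126}{16}\cdot\frac{63^2}{7800}>4$, contrary to \eqref{pars}.
\end{proof}

\begin{lemma}
In the case $(8^+,11)$, the group $N$ has no regular orbit.
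\end{lemma}

\begin{proof}
Let $\Lambda$ be the $E_8$ lattice. Its Weyl group $\mathcal W$ is transitive on the set $\Omega$ of $270$ maximal totally singular subspaces of $\Lambda/2\Lambda$, with stabilizer $N_0=2^{1+6}_+.\Omega^+(6,2)$ (see \cite{NRS}). Acting on $V=\Lambda/11\Lambda$, the group $N_0$ has index $10$ in $N$. So it suffices to show that $N_0$ has fewer than ten regular orbits. Those inside $v^{\mathcal W}$ correspond to the regular orbits of $\mathcal W_v$ on $\Omega$.

Name the nodes of the affine diagram by their marks: a chain $1,2,3,4,5,6,4',2'$, with $3'$ joined to $6$. By the alcove description, the $\mathcal W$-orbits on $V$ are given by Kac coordinates. These are nonnegative integers on the nodes whose sum, weighted by the marks, is $11$. Let $K$ be their support and $D$ its complement. Then $\mathcal W_v$ contains the reflection group $\mathcal W_D$. We have $|K|\le5$, with equality for just one orbit. For that orbit $D$ has type $A_4$, so it contributes at most two regular orbits.

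Suppose now that $|D|\ge5$ and that $M\in\Omega$ has trivial stabilizer in $\mathcal W_D$. Then $|\mathcal W_D|\le270$, so all components of $D$ have type $A$ and $\mathcal W_D=\prod S_{n_i}$. Since $K$ contains an odd mark, the roots in $D$ are independent modulo $2$. So their span meets $M$ in a subspace $M_0$ of dimension at least $|D|-4$.

A nonzero $x\in M_0$ is a sum of $l$ orthogonal roots of $\mathcal W_D$, and $l$ is even because $x$ is singular. If $l=2$, the product of the two reflections stabilizes $M$. So $l\ge4$. The stabilizer of $x$ in $\mathcal W_D$ is $\prod(S_{k_i}\times S_{n_i-k_i})$, where the $k_i$ are even and have sum $2l$. It has a regular orbit on the $30$ members of $\Omega$ containing $x$. This forces $l=4$, $k_i=2$ and $n_i\le3$ for all $i$. Thus $D$ has four components, of types $A_1$ or $A_2$, and every nonzero $x\in M_0$ projects nontrivially to each. As $6^4>270$, one component is $A_1$. Hence $\dim M_0=1$ and $|K|=4$.

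Now $K$ meets every connected set of three nodes, and its marks have sum at most $11$. If $6\in K$, then $K=\{1,2,2',6\}$, which misses $\{3,4,5\}$. If $5,6\notin K$, then $K$ contains $4,4',3'$ and one more node, so the sum is too large. If $5\in K$ and $6\notin K$, then $K$ meets $\{2,3,4\}$ and contains either $4'$ or both $3'$ and $2'$. The sum is then at least $12$, a final contradiction.
\end{proof}

\section{Table of results}

\begin{tab}{Values of $q$ for which a regular orbit can fail to exist}\label{result}
\begin{center}
\begin{tabular}{|c|l|l|c|}\hline
$e$&solvable examples \cite{HY}&only non-solvable examples&undecided\\\hline
2&3, 5, 7, 9, 11, 13, 17, 19, 25, 27, 49, 81&&\\
3&4, 7, 13, 16, 19, 25&&\\
4&3, 5, 7, 9, 11, 13, 17, 25&29, 37, 41, 49&\\
8&3, 5&7, 9, 11, 13, 17&\\
9&4&7&\\
16&3&5&7, 9\\
32&&3&\\\hline
\end{tabular}
\end{center}
\end{tab}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor}]
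By Theorem~\ref{HY}, \S\ref{pp} and \S\ref{comp}, only the cases below the thresholds of Table~\ref{bounds} remain. Those with $b>1$ are the six in the theorem. Those with $b=1$ that are not in Table~\ref{result} are
\[(4^-,19),\ (4,53),\ (4,61),\ (4,73),\ (16,13),\]
which have regular orbits by \S\ref{sharp}, and
\[(4,81),\ (8^+,19),\ (8,25),\ (8,29),\ (8,37),\ (32,5),\]
which have regular orbits by \S\ref{explicit}. This proves (1).

For (2), the second column is given by Theorem~\ref{HY}. For the third column take $G=N$, except that $G=\Gamma$ for $(4,49)$. These groups have no regular orbit, by \S\ref{sharp} and \S\ref{none}. In each case $\bar F$ is the unique minimal normal subgroup of $\bar N$, and is its Fitting subgroup. So a normal subgroup of $N$ is either scalar or absolutely irreducible over $\FF_q$, and in both cases it is homogeneous over $\FF_p$. For $(4,49)$, a normal subgroup of $\Gamma$ not contained in $Z$ contains $4\circ2^{1+4}$, which is irreducible over $\FF_7$. Thus $G$ satisfies our hypotheses, with $U=Z$ and the stated parameters.

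Finally, $q^{eb}\le3^{32}$ in every case allowed by (1), and equality holds for the example with $(e,q)=(32,3)$. Every value of $e$ in the table has an example. This proves the corollary.
\end{proof}

\end{document}
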